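\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\pt}[1]{\par\smallskip\textup{(#1)}\ }
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
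\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On vector fields on varieties with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every positive characteristic, the group schemes that occur as $\Aut^0_X$ for a smooth projective variety $X$ with trivial canonical bundle and $H^1(X,\sO_X)=0$. They are exactly the finite connected ones. In particular, every finite-dimensional restricted Lie algebra is the algebra of global vector fields on such a variety. The examples are special members of smooth families whose general member has no vector fields, and they do not lift to characteristic zero.
\end{abstract}

\section{Introduction}

Say that a smooth projective variety $X$ is \emph{weakly Calabi--Yau} if $\omega_X\cong\sO_X$ and $H^1(X,\sO_X)=0$. In characteristic zero such a variety has no global vector fields, by Hodge symmetry and Serre duality. Consequently its deformation functor is pro-representable and its polarized moduli form a Deligne--Mumford stack.

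It is a basic question how much of this remains true in characteristic $p$. Rudakov and Shafarevich \cite{RS76} proved that K3 surfaces have no vector fields. Ekedahl and Shepherd-Barron \cite{ESB04} showed that a classical Enriques surface, for which $H^1(X,\sO_X)=0$ and $\omega_X$ has order $2$, can have one. That failure is very limited: it needs $p=2$, it is confined to their exceptional surfaces, and the vector field is unique up to a scalar. For the related questions on Calabi--Yau threefolds see \cite{GK03} and \cite{Ek03}.

We show that, once the dimension is allowed to grow, there is no restriction either on the characteristic or on the algebra of vector fields. Write $\Aut^0_X$ for the identity component of the automorphism group scheme of $X$.

\begin{main}\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\pt{1} A group scheme over $k$ is isomorphic to $\Aut^0_X$ for some weakly Calabi--Yau variety $X$ if and only if it is finite and connected.
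\pt{2} Every finite-dimensional restricted Lie algebra over $k$ is isomorphic to $H^0(X,T_X)$ for some weakly Calabi--Yau variety $X$.
\end{main}

The examples have much more vanishing than the definition asks for. Like the exceptional Enriques surfaces, they lose their vector fields under deformation.

\begin{main}\label{B}
For every $d\ge2$ there is a smooth projective family $\sX_d\to\sU_d$ of varieties of even dimension $n=n(p,d)\ge22$, over a dense open subset $\sU_d$ of an affine space over $k$, with the following properties.
\pt{1} Every fibre $X$ has $\omega_X\cong\sO_X$, and $H^j(X,\sO_X)=0$ unless $j=0$, $n/2$ or $n$.
\pt{2} The general fibre has no non-zero vector fields.
\pt{3} If $G$ is a finite group scheme over $k$ and $d$ is sufficiently divisible, then $G$ acts faithfully on some fibre $X$ in such a way that $\Aut^0_X=G^0$.
\end{main}

\begin{main}\label{C}
No fibre $X$ of $\sX_d\to\sU_d$ lifts to characteristic zero, even formally. That is, $p$ is nilpotent in the versal deformation ring of $X$ over the Witt vectors.
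\end{main}

Theorem \ref{B} is Proposition \ref{cohomology} together with Corollary \ref{realize}, and Theorem \ref{C} is Theorem \ref{nolift}. Theorem \ref{A}(1) follows from Theorem \ref{B} and Proposition \ref{finite}. Theorem \ref{A}(2) is the case of group schemes of height one, which are equivalent to restricted Lie algebras (\cite{DG70}, II, \S7).

\begin{remark}
Our varieties are not Calabi--Yau in the strictest sense. Their fundamental groups are infinite and $h^{n/2}(X,\sO_X)=2$. We do not settle whether Theorem \ref{A} holds for simply connected varieties, or for those with $H^j(X,\sO_X)=0$ for all $0<j<n$, and we prove nothing about threefolds.
\end{remark}

The construction starts from Moret-Bailly's idea \cite{MB81} of dividing a product of supersingular elliptic curves by a moving subgroup scheme. Schr\"oer \cite{Sc04} used it to make non-liftable Calabi--Yau threefolds in characteristics $2$ and $3$. The closest earlier work is that of R\"ossler and Schr\"oer \cite{RS22}, who extended it to higher-dimensional bases and obtained non-liftable varieties with trivial canonical bundle. Theirs have a non-zero Albanese variety.

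We pull such a family back to a product $B\times\PP^N$, by a map that depends on a collection of forms on $\PP^N$. Then we remove the Albanese variety, and all unwanted vector fields, by a free action of a finite group. The device of making an action free by adding translations goes back to the bielliptic surfaces and to Igusa \cite{Ig54}. The infinitesimal automorphisms that remain turn out to be exactly those of the collection of forms.

If no condition is put on the canonical bundle, then every affine algebraic group scheme is the automorphism group scheme of a smooth projective variety \cite{Fl23}. For the automorphism group schemes of bielliptic and quasi-bielliptic surfaces see \cite{Ma22}.

Throughout, $k$ is algebraically closed of characteristic $p>0$ and varieties are connected. We put
$$m=2\ \text{ if $p$ is odd},\qquad m=3\ \text{ if $p=2$}.$$
If $\sE$ is a vector bundle, then $\alpha_{\sE}$ is the kernel of Frobenius on the vector group whose sheaf of sections is $\sE$.

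\section{Preliminaries}

Let $R$ be a local Artin $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. An \emph{infinitesimal automorphism} of a variety $V$ over $R$ is an $R$-automorphism of $V_R$ that is the identity modulo $\mathfrak m$. Equivalently, it is an automorphism of the sheaf of $R$-algebras $\sO_V\otimes R$ that is the identity modulo $\mathfrak m$. The next three statements are standard.

\begin{lemma}\label{inf}
Suppose that $f:V\to V'$ is a morphism of varieties, equivariant for a finite group $\Gamma$.
\pt{1} If $f$ is \'etale, then an infinitesimal automorphism of $V'$ lifts uniquely to one of $V$.
\pt{2} If $f_*\sO_V=\sO_{V'}$, then an infinitesimal automorphism of $V$ descends uniquely to one of $V'$.
\pt{3} Both operations preserve the property of commuting with $\Gamma$.
\pt{4} If $H^0(V,T_{V/V'})^\Gamma=0$, then an infinitesimal automorphism of $V$ that commutes with $\Gamma$ and covers the identity of $V'$ is trivial.
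\end{lemma}
\begin{proof}
(1) is the infinitesimal lifting property. For (2), apply $f_*$ to the automorphism of $\sO_V\otimes R$. Uniqueness gives (3). In (4), if the automorphism is trivial modulo $\mathfrak m^j$, then modulo $\mathfrak m^{j+1}$ it is $1+D$ with $D\in H^0(V,T_{V/V'})^\Gamma\otimes\mathfrak m^j/\mathfrak m^{j+1}=0$.
\end{proof}

\begin{proposition}\label{finite}
If $X$ is weakly Calabi--Yau then $\Aut^0_X$ is finite.
\end{proposition}
\begin{proof}
We use two results from \cite{Mat63}. A smooth projective variety with a non-trivial action of $\GG_a$ or $\GG_m$ is birationally ruled. If an abelian variety acts faithfully, then its homomorphism to the Albanese variety has finite kernel.

Since $h^0(\omega_X)=1$, the first result and Chevalley's structure theorem show that $(\Aut^0_X)_{\rm red}$ is an abelian variety. Since $H^1(X,\sO_X)=0$, the second shows that it is zero.
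\end{proof}

\begin{lemma}\label{torsor}
Suppose that $L$ is a line bundle on a smooth variety $V$ and that $\pi:Y\to V$ is an $\alpha_L$-torsor.
\pt{1} $\pi_*\sO_Y$ has a natural filtration with graded pieces $\sO_V,L^{-1},\dots,L^{1-p}$.
\pt{2} There are natural isomorphisms $\omega_{Y/V}\cong\pi^*L^{p-1}$ and $T_{Y/V}\cong\pi^*L$.
\end{lemma}
\begin{proof}
Over an affine open set on which $L^{-1}$ has a generator, $Y$ is given by an equation $z^p=b$, and $\alpha_p$ acts by translating $z$. The coordinate $z$ is unique up to $z\mapsto uz+v$, where $u$ records the change of generator and $v$ is a function on the base. Filter by the degree in $z$. The functional that takes the coefficient of $z^{p-1}$ generates $\mathcal Hom(\pi_*\sO_Y,\sO_V)$ over $\pi_*\sO_Y$, and $dz$ freely generates $\Omega^1_{Y/V}$.
\end{proof}

A \emph{diagonal variety of type $(\nu,c)$}, where $2\le c\le\nu-3$, is a subscheme $D\subset\PP^{\nu-1}$ given by equations
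$$\sum_{j=1}^\nu a_{ij}x_j^m=0\qquad(1\le i\le c)$$
such that any $c$ columns of the matrix $(a_{ij})$ are linearly independent. Vandermonde matrices give examples of every type.

\begin{lemma}\label{diagonal}
Let $D$ be a diagonal variety of type $(\nu,c)$.
\pt{1} Every point of $D$ has at least $c+1$ non-zero coordinates, and some point has no zero coordinate. $D$ is a smooth complete intersection of dimension $\nu-1-c$, and $\omega_D\cong\sO_D(mc-\nu)$.
\pt{2} If a group acts on each $x_j$ through a character $\psi_j$ with $\psi_j^m=1$, then it acts on the line $H^{\dim D}(D,\sO_D(mc-\nu))$ through $\prod\psi_j^{-1}$.
\pt{3} $H^0(D,T_D)=0$.
\end{lemma}
\begin{proof}
(1) Let $K\subset k^\nu$ be the kernel of $(a_{ij})$. No non-zero vector of $K$ is supported on $c$ indices. So the vectors of $K$ supported on $c+1$ given indices form a line, and all these $c+1$ entries of a generator are non-zero. In particular $K$ lies in no coordinate hyperplane. Since $x\in D$ exactly when $(x_j^m)\in K$, the first sentence follows. The $j$th column of the Jacobian matrix is $mx_j^{m-1}$ times that of $(a_{ij})$, so the Jacobian matrix has rank $c$ along $D$.

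(2) The equations are invariant. So the Koszul complex identifies this line equivariantly with $H^{\nu-1}(\PP^{\nu-1},\sO(-\nu))$, which is spanned by $(x_1\cdots x_\nu)^{-1}$.

(3) Since $D$ is a complete intersection of dimension at least $2$, the Euler sequence shows that a vector field on $D$ is induced by a derivation $\sum\lambda_{jl}x_l\,\partial/\partial x_j$. This derivation preserves the ideal of $D$, and so the span of the equations. For $j\ne l$ the monomial $x_j^{m-1}x_l$ does not occur in that span. Any two columns of $(a_{ij})$ are independent, so $\lambda_{jl}=0$. The remaining diagonal matrix $(\lambda_{jj})$ preserves $K$, and hence each of the lines found in (1). So it is a scalar and the vector field is zero.
\end{proof}

Suppose that $h=(h_1,\dots,h_g)$ is a collection of forms of degree $d$ on $\PP^N$, with $g\ge N+2$. We call $h$ \emph{admissible} if no $N+1$ of the $h_i$ have a common zero. This is a non-empty open condition. An admissible $h$ defines a finite morphism $h:\PP^N\to\PP^{g-1}$. Let $G_h\subset\PGL_{N+1}$ be the closed subgroup scheme given by
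$$G_h(R)=\{\psi\in\PGL_{N+1}(R)\mid h\circ\psi=h\}$$
for all $k$-algebras $R$. It is finite, since $G_h(k)$ is a group of automorphisms of a finite extension of function fields.

\begin{lemma}\label{stabilizer}
Put $N=(p-1)d-1$, where $d\ge2$, and let $g\ge N+2$.
\pt{1} $G_h$ is trivial for general $h$.
\pt{2} Let $G$ be a finite group scheme. If $d$ is sufficiently divisible, in terms of $G$ alone, then $G_h\cong G$ for some admissible $h$.
\end{lemma}
\begin{proof}
Recall that $N+2$ or more general linear forms map an $N$-dimensional integral projective variety birationally onto its image. Recall also that a dense open subset of $\PP^N$ remains schematically dense after any base change $k\to R$.

(1) A general $h$ is a closed immersion over some open set of $\PP^{g-1}$ that meets its image. So every $\psi\in G_h(R)$ is the identity on a schematically dense open set.

(2) Embed $G$ in $\GL_r$ and let $U$ be the space of $r\times(r+1)$ matrices. Then $G$ acts freely on the matrices of rank $r$, whose complement has codimension $2$. Choose homogeneous generators $f_i$ of $k[U]^G$, of degrees $d_i>0$. Let $d$ be any common multiple of the $d_i$ such that $s=(p-1)d-\dim U\ge2$.

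Take $\PP^N$ to be the space of lines in $U\oplus k^s$, where $G$ acts trivially on $k^s$, and let $y_1,\dots,y_s$ be the coordinates on $k^s$. Write $q:\PP^N\to Q$ for the quotient by $G$. Let $V\subset\PP^N$ be the open set where the matrix has rank $r$ and $y\ne0$. Its complement has codimension at least $2$, and $V\to q(V)$ is a $G$-torsor. In particular $G\subset\PGL_{N+1}$.

The invariant forms of degree $d$ include the $f_i^{d/d_i}$ and the $y_j^d$, so they have no common zero. They also include the $f_iy_1^{d-d_i}$ and the $y_jy_1^{d-1}$, so they embed the chart $y_1\ne0$ of $Q$. Therefore $g$ general invariant forms of degree $d$ give an admissible $h=\bar h\circ q$, where $\bar h:Q\to\PP^{g-1}$ is finite and birational onto its image. Clearly $G\subset G_h$.

Conversely, let $\psi\in G_h(R)$. Then $q\circ\psi$ and $q$ agree over the open set where $\bar h$ is a closed immersion, and so they agree everywhere. Hence there is a morphism $\theta:V_R\to G$ such that $\psi(x)=\theta(x)x$ on $V_R$. Since $G$ is affine and $H^0(V_R,\sO)=R$, the morphism $\theta$ is an element of $G(R)$, and $\psi=\theta$.
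\end{proof}

\section{Moret-Bailly families and the canonical bundle}

Fix a supersingular elliptic curve $E$, an automorphism $\rho$ of $E$ of order $m$, and a point $e$ of order $m$ fixed by $\rho$. For odd $p$ take $\rho=-1$ and any point of order $2$. For $p=2$ take the curve $y^2+y=x^3$, let $\rho$ multiply $x$ by a primitive cube root of unity, and take $e=(0,0)$. In both cases $\rho$ acts on $\Lie E$ by a primitive $m$th root of unity $\zeta$.

Put $A=E^g$ and $W=\Lie A$, and let $w_i\in W$ span the Lie algebra of the $i$th factor. Since $E$ is supersingular, the kernel of Frobenius on $A$ is $\alpha_W$. Put $A'=A/\alpha_W=(E^{(p)})^g$.

On $P=\Proj\Sym W\cong\PP^{g-1}$ there is the tautological sequence
$$0\to S\to W\otimes\sO_P\to\sO_P(1)\to0,$$
and we form the abelian scheme $\sA=(A\times P)/\alpha_S$ over $P$.

Suppose that $T$ is a smooth projective variety and that $\sigma:T\to P$ is a morphism. Put $L=\sigma^*\sO_P(1)$ and let $f:Y\to T$ be the pullback of $\sA$. Then $Y$ is a smooth projective variety, and the Frobenius of $A$ factors into finite universal homeomorphisms
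\begin{equation}\label{factor}
A\times T\longrightarrow Y\stackrel{\pi}{\longrightarrow}A'\times T.
\end{equation}
Here $\pi$ is a torsor under $\alpha_W/\alpha_{\sigma^*S}=\alpha_L$. Write $u:Y\to A'$ for the first component of $\pi$.

The last part of the next lemma says that $\sigma$ can be recovered from $f$ and $u$.

\begin{lemma}\label{MB}
\textup{(1)} $\omega_Y\cong f^*(\omega_T\otimes L^{p-1})$.
\pt{2} There is a natural isomorphism $H^1(A',\sO_{A'})\cong W^\vee$.
\pt{3} The kernel of $u^*:W^\vee\otimes\sO_T\to R^1f_*\sO_Y$ is the line subbundle $L^{-1}$ that defines $\sigma$.
\end{lemma}
\begin{proof}
(1) follows from Lemma \ref{torsor}.

Suppose that $C\to A'$ is an isogeny of abelian varieties with kernel $K$. Since $H^0(C,\sO_C)=k$, descent along this $K$-torsor gives an exact sequence
$$0\to\Hom(K,\GG_a)\to H^1(A',\sO_{A'})\to H^1(C,\sO_C),$$
in which the first map pushes out the torsor. For $C=A$ we have $\Hom(\alpha_W,\GG_a)=W^\vee$. This has dimension $g$, which proves (2).

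Now take $C=Y_t$ for a closed point $t\in T$. Then $K$ is the quotient of $\alpha_W$ given by $W\to L|_t$, so the kernel of $W^\vee\to H^1(Y_t,\sO_{Y_t})$ is $L^{-1}|_t$. Since $f$ is an abelian scheme, $R^1f_*\sO_Y$ is locally free and commutes with base change. As $T$ is reduced, (3) follows.
\end{proof}

Let $\Gamma=(\Z/m)^g$, with generators $\gamma_1,\dots,\gamma_g$. Its order is prime to $p$. Let $\gamma_i$ act on $A$ by $\rho$ on the $i$th factor, by translation by $e$ on the $(i+1)$st factor if $i<g$, and trivially on the other factors. Since $\rho(e)=e$ and $me=0$, this defines an action of $\Gamma$.

The linear part of this action multiplies $w_i$ by the character $\chi_i$, where $\chi_i(\gamma_i)=\zeta$ and $\chi_i(\gamma_j)=1$ for $j\ne i$. Put $\chi=\chi_1\cdots\chi_g$. The subbundle $S$ is $\Gamma$-stable, so $\Gamma$ acts compatibly on $P$, $\sO_P(1)$, $\sA$ and $A'$. Translations act trivially on the cohomology of $\sO_{A'}$, so that, as $\Gamma$-modules,
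\begin{equation}\label{characters}
H^j(A',\sO_{A'})=\textstyle\bigwedge^jW^\vee=\displaystyle\bigoplus_{|I|=j}\ \prod_{i\in I}\chi_i^{-1}.
\end{equation}
The characters attached to distinct subsets $I$ of $\{1,\dots,g\}$ are distinct.

\section{From forms to varieties}

Fix $d\ge2$ and put
$$N=(p-1)d-1,\qquad c=N+m-2,\qquad g=mc+p+1-m.$$
So $g=2N+p-1$ if $p$ is odd and $g=3N+3$ if $p=2$. In both cases $N\ge1$, $c\ge2$, $g\ge N+3$ and $g\ge6$.

We fix two diagonal varieties with $\Gamma$-actions.

The first, $B$, is of type $(g+m-2,c)$. Its coordinates are $x_1,\dots,x_g$ together with, if $p=2$, one more coordinate $x_0$. We let $\Gamma$ act on $x_i$ through $\chi_i$ for $i\ge1$, and on $x_0$ through $\chi$. Then
$$\dim B=g-1-N,\qquad\omega_B\cong\sO_B(1-p).$$

The second, $Z$, is of type $(mc',c')$, where $c'=2g/(m-1)$. So
$$\dim Z=2g-1,\qquad\omega_Z\cong\sO_Z.$$
Divide its coordinates into $m$ sets of size $c'$ and let $\gamma_g$ multiply the $j$th set by $\zeta^j$. The other $\gamma_i$ act trivially on $Z$. By Lemma \ref{diagonal}(1), the group $\langle\gamma_g\rangle$ acts freely on $Z$. The product of the eigenvalues of $\gamma_g$ is $1$, because $c'$ is even when $m=2$. So $\Gamma$ acts trivially on $H^*(Z,\sO_Z)$, by Lemma \ref{diagonal}(2).

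Now put $T=B\times\PP^N$, with $\Gamma$ acting trivially on $\PP^N$, and $L=\sO_B(1)\boxtimes\sO_{\PP^N}(d)$. Then
$$\dim T=g-1,\qquad\omega_T\cong L^{1-p}.$$
Let $h=(h_1,\dots,h_g)$ be an admissible collection of forms of degree $d$ on $\PP^N$.

\begin{lemma}\label{generate}
The sections $x_1h_1,\dots,x_gh_g$ of $L$ have no common zero.
\end{lemma}
\begin{proof}
At a point of $B$ at least $c+1-(m-2)=N+1$ of $x_1,\dots,x_g$ are non-zero. At a point of $\PP^N$ at most $N$ of the $h_i$ vanish.
\end{proof}

So $w_i\mapsto x_ih_i$ defines a $\Gamma$-equivariant surjection $W\otimes\sO_T\to L$, and hence an equivariant morphism $\sigma:T\to P$. From now on $f:Y\to T$ is the pullback of $\sA$ by this morphism.

\begin{lemma}\label{free}
$\Gamma$ acts freely on $Y\times Z$.
\end{lemma}
\begin{proof}
It is enough to show that it acts freely on $A'\times Z$. Let $\gamma=\prod\gamma_j^{n_j}\ne1$, and let $i$ be the largest index with $n_i\ne0$ in $\Z/m$. If $i<g$, then $\gamma$ acts on the $(i+1)$st factor of $A'$ as a non-zero translation. If $i=g$, then $\gamma$ has no fixed point on $Z$.
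\end{proof}

\begin{definition}
$X_h=(Y\times Z)/\Gamma$.
\end{definition}

This is a smooth projective variety of dimension $n=4g-2$. Let $\sU_d$ be the set of admissible points of $H^0(\PP^N,\sO(d))^g$. The same construction, applied to the universal morphism $T\times\sU_d\to P$, gives a smooth projective family $\sX_d\to\sU_d$ whose fibres are the $X_h$.

\begin{proposition}\label{cohomology}
Let $X=X_h$. Then $\omega_X\cong\sO_X$, and $h^j(X,\sO_X)$ is $1$ for $j=0$ and $j=n$, is $2$ for $j=n/2$, and is $0$ otherwise.
\end{proposition}
\begin{proof}
We first compute $H^*(Y,\sO_Y)^\Gamma$. The filtration of $\pi_*\sO_Y$ in Lemma \ref{torsor} is $\Gamma$-equivariant. Its graded pieces have cohomology
$$H^*(A',\sO_{A'})\otimes H^*(T,L^{-i}),\qquad0\le i\le p-1.$$

Suppose that $i=0$. Since $B$ is a Fano complete intersection, $H^*(T,\sO_T)=k$. By (\ref{characters}) the invariants form a line in degree $0$.

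If $0<i<p-1$, then $0<id<N+1$. So $\sO_{\PP^N}(-id)$ has no cohomology, and neither has $L^{-i}$.

If $i=p-1$, then $L^{-i}\cong\omega_T$, whose cohomology is a line in degree $g-1$. By Lemma \ref{diagonal}(2), $\Gamma$ acts on this line through $\chi^{-(m-1)}=\chi$. By (\ref{characters}) the invariants come only from $H^g(A',\sO_{A'})$, and form a line in degree $2g-1$.

Taking invariants is exact. So $H^*(Y,\sO_Y)^\Gamma$ consists of one line in degree $0$ and one in degree $2g-1$. The same is true of $H^*(Z,\sO_Z)$, on which $\Gamma$ acts trivially. Therefore
$$H^*(X,\sO_X)=H^*(Y,\sO_Y)^\Gamma\otimes H^*(Z,\sO_Z)$$
is as stated.

Finally, $\omega_X$ has a non-zero section, by Serre duality. Its pullback to $Y\times Z$ is trivial, by Lemma \ref{MB}(1), so this section vanishes nowhere.
\end{proof}

\section{Infinitesimal automorphisms}

The group scheme $G_h$ acts on $T=B\times\PP^N$ through the second factor, and $\sigma$ is invariant. So $G_h$ acts on $Y=\sA\times_PT$, and this action commutes with $\Gamma$. We let it act trivially on $Z$ and obtain an action on $X_h$. This action is faithful, because the smooth surjection $X_h\to\PP^N$ is equivariant.

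\begin{theorem}\label{aut}
$\Aut^0_{X_h}=G_h^0$ for every admissible $h$.
\end{theorem}
\begin{proof}
We show that every infinitesimal automorphism $\phi$ of $X_h$, over any $R$, lies in $G_h(R)$. Then $G_h\to\Aut_{X_h}$ is an isomorphism on formal completions at the identity, and the theorem follows.

By Lemma \ref{inf}, $\phi$ lifts to an infinitesimal automorphism of $Y\times Z$ that commutes with $\Gamma$, and this descends to each of $Y$, $Z$, $B$ and $\PP^N$. Neither $Z$ nor $B$ has a non-zero vector field, by Lemma \ref{diagonal}(3), so the automorphisms induced on them are trivial. Thus the lift is $\phi_Y\times1$, where $\phi_Y$ commutes with $\Gamma$ and covers an automorphism $\psi_T=1\times\psi$ of $T_R$ with $\psi\in\PGL_{N+1}(R)$.

We claim that $u\circ\phi_Y=u$. The difference $u\circ\phi_Y-u:Y_R\to A'$ sends the underlying space of $Y_R$ to the origin, so it factors through an affine open set. Since $H^0(Y_R,\sO)=R$, it is a point $\beta\in A'(R)$ that is zero modulo $\mathfrak m$. Both $u\circ\phi_Y$ and $u$ are $\Gamma$-equivariant, so $\beta$ is fixed by the linear part of every $\gamma_i$. Each component of $\beta$ is therefore killed by the endomorphism $1-\rho^{(p)}$ of $E^{(p)}$. This endomorphism has derivative $1-\zeta^p\ne0$, so it is \'etale and $\beta=0$.

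Now $\phi_Y$ acts on the sheaf $R^1f_*\sO_Y\otimes R$, semilinearly with respect to $\psi_T$. By the claim it fixes the classes pulled back from $H^1(A',\sO_{A'})$. So the automorphism $1\otimes\psi_T^*$ of $W^\vee\otimes\sO_{T_R}$ preserves the kernel of
$$u^*:W^\vee\otimes\sO_{T_R}\to R^1f_*\sO_Y\otimes R.$$
By Lemma \ref{MB}(3) this kernel is the line subbundle $L^{-1}\otimes R$. That is, $\sigma\circ\psi_T=\sigma$ as morphisms $T_R\to P$.

Choose a point $b\in B$ with no zero coordinate. The restriction of $\sigma$ to $\{b\}\times\PP^N$ is $h$ followed by an invertible diagonal transformation of $\PP^{g-1}$. Hence $h\circ\psi=h$, and $\psi\in G_h(R)$.

After composing $\phi$ with the action of $\psi^{-1}$ we can assume that $\psi=1$. Then $\phi_Y$ covers the identity of $A'\times T$. By Lemma \ref{torsor} there are isomorphisms of $\Gamma$-modules
$$H^0(Y,T_{Y/A'\times T})\cong H^0(Y,f^*L)\cong H^0(B,\sO_B(1))\otimes H^0(\PP^N,\sO(d)).$$
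There are no invariants here, because $\Gamma$ acts on every coordinate of $B$ through a non-trivial character. So $\phi_Y=1$, by Lemma \ref{inf}(4).
\end{proof}

\begin{corollary}\label{realize}
\textup{(1)} $H^0(X_h,T_{X_h})=0$ for general $h$.
\pt{2} If $G$ is a finite group scheme and $d$ is sufficiently divisible, then $G$ acts faithfully on some $X_h$ and $\Aut^0_{X_h}=G^0$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{aut} with Lemma \ref{stabilizer}.
\end{proof}

\begin{example}
Take $d=p^r$, and let the $h_i$ be the $d$th powers of linear forms in general position. Then $h$ is the $r$-fold relative Frobenius of $\PP^N$ followed by a linear embedding. So $\Aut^0_{X_h}$ is the $r$th Frobenius kernel of $\PGL_{N+1}$, and
$$H^0(X_h,T_{X_h})\cong\mathfrak{pgl}_{(p-1)p^r}.$$
For $r=1$ the dimension of $X_h$ is $22$ if $p=2$ and $8p^2-4p-14$ if $p$ is odd.
\end{example}

\section{Liftings}

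As with Hirokado's threefold \cite{Hi99}, the obstruction to lifting $X_h$ is that its $\ell$-adic cohomology leaves no room for a volume form. Here this is detected by the ring structure.

\begin{theorem}\label{nolift}
If $X_h$ has a flat formal deformation over a complete Noetherian local ring $\Lambda$ with residue field $k$, then $p$ is nilpotent in $\Lambda$.
\end{theorem}
\begin{proof}
Suppose not. After dividing by a prime ideal we can assume that $\Lambda$ is a domain of characteristic zero.

Since $H^2(X_h,\sO)=0$, an ample line bundle lifts, and the deformation is the completion of a smooth projective $\Lambda$-scheme $\sX$. Since $H^1(X_h,\sO)=0$, lifts of line bundles are unique, so $\omega_{\sX/\Lambda}$ is trivial. The \'etale $\Gamma$-cover $Y\times Z$ extends over $\sX$. Let $M$ be the geometric generic fibre of the extension. Then $H^n(M,\sO_M)\ne0$, while by semicontinuity
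$$H^2(M,\sO_M)^\Gamma=H^2(M/\Gamma,\sO)=0.$$
By descending to a finitely generated field we can regard $M$, with its $\Gamma$-action, as a complex variety.

Fix a prime $\ell\ne p$ and an embedding of $\Q_\ell$ in $\CC$, and write $H^*(-)$ for $\ell$-adic cohomology tensored with $\CC$. Smooth and proper base change and the homeomorphisms (\ref{factor}) give a $\Gamma$-equivariant isomorphism of graded algebras
$$H^*(M,\CC)\cong H^*(A')\otimes H^*(B)\otimes H^*(\PP^N)\otimes H^*(Z).$$
In particular $b_1(M)=2g$, so $h^1(M,\sO_M)=g$.

By Hodge theory the equivariant algebra homomorphism $H^*(M,\CC)\to H^*(M,\sO_M)$ is surjective. It kills the hyperplane classes of $B$, $\PP^N$ and $Z$, because they are $\Gamma$-invariant. We consider the image of each factor.

The algebra $H^*(A')$ is generated in degree $1$ and $h^1(M,\sO_M)=g$, so its image vanishes in degrees greater than $g$. The image of $H^*(\PP^N)$ vanishes in positive degrees. On a smooth complete intersection, every class whose degree exceeds the dimension is a multiple of the hyperplane class. So the images of $H^*(B)$ and $H^*(Z)$ vanish in degrees greater than $\dim B$ and $\dim Z$, respectively.

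Therefore $H^j(M,\sO_M)=0$ for all
$$j>g+\dim B+\dim Z=n-N.$$
Since $N\ge1$, this contradicts $H^n(M,\sO_M)\ne0$.
\end{proof}

\end{document}
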